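\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{rmk}[thrm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\nd}{nd}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\eff}{eff}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
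\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}

\title[Hard Lefschetz classes of dimension two in arbitrary rank]{Hard Lefschetz classes of dimension two in arbitrary rank:\\ \footnotesize{supercritical collections of nef divisor classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\LL$ be the product of a supercritical collection of $n-2$ nef divisor classes on a smooth projective $n$-fold. By theorems of Hu--Xiao (free classes) and Hu (nef classes), the kernel of $\LL$ on $H^{1,1}$ is spanned by the prime divisors that $\LL$ annihilates. We show that this is the rank one case of a theorem on sheaves of arbitrary rank: a semistable reflexive sheaf gives equality in the Bogomolov inequality for $\LL$ if and only if, away from the same divisors, it is a filtered vector bundle whose graded bundle is unitary projectively flat. None of the classes needs to be free or big. As consequences, we characterize numerically the products of free classes that are hard Lefschetz in every rank, and we identify the stable extremals with the irreducible unitary representations of the fundamental group of the complement of these divisors.
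\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\mathbb C$. A nef class is a nef element of the real N\'eron--Severi space $N^1(X)$, and $H^{1,1}(X)$ has real coefficients.

\subsection{Motivation}
Let $X$ be a smooth projective variety of dimension $n\geq3$ with an ample divisor $H$. Let $\cL=(L_1,\dots,L_{n-2})$ be a collection of nef classes whose product $\LL=L_1\cdots L_{n-2}$ is nonzero. By the Hodge index theorem, a class $\alpha\in H^{1,1}(X)$ with $\alpha\cdot\LL\cdot H=0$ satisfies $\alpha^2\cdot\LL\leq0$, with equality exactly when $\alpha$ lies in the kernel of
\[
\LL:H^{1,1}(X)\to H^{n-1,n-1}(X).
\]
On a toric variety this is the Alexandrov--Fenchel inequality. Shenfeld and van Handel \cite{SvH} found its extremals for polytopes and asked for a counterpart in algebraic geometry, that is, for a description of $\ker\LL$.

The Hodge index theorem is the first of a series of inequalities, one for each rank. For a torsion free sheaf $E$ of rank $r\geq1$ and $\alpha\in H^{1,1}(X)$, let $E\langle\alpha\rangle$ be the formal twist with Chern character $\ch(E)e^\alpha$. Thus
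\[
\ch_1(E\langle\alpha\rangle)=c_1(E)+r\alpha,\qquad 2r\ch_2(E\langle\alpha\rangle)=(c_1(E)+r\alpha)^2-\Delta(E),
\]
where $\Delta=2rc_2-(r-1)c_1^2$. If $E$ is slope semistable with respect to $\LL\cdot H$ and $\ch_1(E\langle\alpha\rangle)\cdot\LL\cdot H=0$, then Bogomolov's inequality gives
\begin{equation}\label{eq:bog}
\ch_2(E\langle\alpha\rangle)\cdot\LL\leq0 .
\end{equation}
For $E=\cO_X$ this is the Hodge index theorem, and for $\alpha=-c_1(E)/r$ it reads $\Delta(E)\cdot\LL\geq0$. The description of $\ker\LL$ is therefore the rank one case of the following question.
\begin{center}
(\textbf{Eq}) \emph{Which pairs $(E,\alpha)$ give equality in \eqref{eq:bog}?}
\end{center}
When the $L_i$ are ample, the answer is the hard Lefschetz theorem in rank one and the Donaldson--Uhlenbeck--Yau theorem in higher rank. We answer (\textbf{Eq}) in every rank for every supercritical collection.

\subsection{The expected answer}
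Write $[m]=\{1,\dots,m\}$, $L_I=\sum_{i\in I}L_i$ and $\nd(L)=\max\{k:L^k\neq0\}$. The collection $\cL$ is \emph{supercritical} if
\[
\nd(L_I)\geq|I|+2\quad\text{for all nonempty } I\subset[n-2].
\]
A prime divisor $D$ is \emph{null} if $\LL\cdot[D]=0$. A supercritical collection has finitely many null divisors. Let $V_{\cL,\eff}$ be the real span of their classes, and let $U_\cL\subset X$ be the complement of their union.

Following \cite{SvH}, Hu and Xiao \cite{HX1,HX2} conjectured that for supercritical $\cL$
\begin{equation}\label{eq:rankone}
\ker\LL=V_{\cL,\eff}.
\end{equation}
The right side consists of the classes that vanish on $U_\cL$. This suggests that in any rank the extremals should be the objects that are flat on $U_\cL$.

\subsection{Previous works}
The results closest to ours are the following.
\begin{enumerate}
\item Hu and Xiao proved \eqref{eq:rankone} when $\nd(L_i)\geq i+2$ for all $i$ \cite{HX1}, and then for all supercritical collections of free classes \cite[Theorem A]{HX2}. The latter is the theorem that we extend.
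\item Hu \cite[Theorem 1.10]{Hu} proved \eqref{eq:rankone} for all supercritical collections of nef classes on a projective manifold. His proof decomposes the vector space $\ker\LL$ by means of Lefschetz modules. On the convex side, Xiong and Zou \cite{XZ} treat arbitrary convex bodies.
\item In higher rank, equality is understood for ample classes \cite{UY,Nak} and for products of K\"ahler classes \cite{CW}; see \cite{Chen} for normal varieties. For $\LL=L^{n-2}$ with $L$ nef and big, Jinnouchi \cite{Jin} proved that the Jordan--H\"older factors of an extremal sheaf are projectively flat on the ample locus of $L$.
\end{enumerate}
The classes in a supercritical collection may all have empty ample locus, and in higher rank there is no linear kernel to decompose. So the methods of (2) and (3) do not apply directly to (\textbf{Eq}).

\subsection{Main results}
A holomorphic vector bundle $F$ of rank $r$ is \emph{unitary projectively flat} if $\mathbb P(F)$ comes from a representation of the fundamental group in $PU(r)$. On a projective manifold, $F$ is \emph{numerically projectively flat} if $F\langle-c_1(F)/r\rangle$ is nef. Either property implies $\Delta(F)=0$ in rational cohomology.

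\begin{thrmx}\label{main}
Let $X$ be a smooth projective variety of dimension $n\geq3$, and let $\cL=(L_1,\dots,L_{n-2})$ be a supercritical collection of nef classes. Let $E$ be a reflexive sheaf of rank $r\geq1$ that is semistable with respect to $\LL\cdot H$, and let $\alpha\in H^{1,1}(X)$ satisfy $(c_1(E)+r\alpha)\cdot\LL\cdot H=0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\ch_2(E\langle\alpha\rangle)\cdot\LL=0$.
\item[(ii)] $c_1(E)+r\alpha\in V_{\cL,\eff}$, and $E|_{U_\cL}$ is a vector bundle with a filtration by subbundles whose graded bundle is unitary projectively flat.
\item[(iii)] $c_1(E)+r\alpha\in V_{\cL,\eff}$, and there is a surjective morphism $h:W\to X$ from a smooth projective variety, finite over $U_\cL$, such that $h^*(E|_{U_\cL})$ extends to a numerically projectively flat bundle on $W$.
\end{enumerate}
If these hold and $E$ is stable, then $E|_{U_\cL}$ itself is unitary projectively flat.
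\end{thrmx}

The case $E=\cO_X$ is \eqref{eq:rankone}, which is known; the cases $r\geq2$ are new. Taking $\alpha=-c_1(E)/r$ describes all semistable reflexive sheaves with $\Delta(E)\cdot\LL=0$. Even for $\LL=L^{n-2}$ with $L$ big, the set $U_\cL$ is usually larger than the ample locus, since only the divisors with $L^{n-2}\cdot[D]=0$ are removed.

Say that $\LL$ is \emph{hard Lefschetz in every rank} if $\ker\LL=0$ and every $\LL\cdot H$-semistable reflexive sheaf with $\Delta\cdot\LL=0$ is a numerically projectively flat bundle on $X$.

\begin{corx}\label{corHL}
If a collection of nef classes is supercritical and has no null divisor, then $\LL$ is hard Lefschetz in every rank. For collections of free classes the converse holds.
\end{corx}

Thus supercriticality cannot be dropped from Theorem \ref{main}. Rank one alone does not detect it. On $\mathbb P^2\times\mathbb P^1$, the pull-back of a line from $\mathbb P^2$ has trivial kernel and is not supercritical.

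The next result parametrizes the stable extremals with $\alpha=0$.

\begin{corx}\label{corUY}
Let $\cL$ be a supercritical collection of nef classes. There is a natural bijection between
\begin{enumerate}
\item the $\LL\cdot H$-stable reflexive sheaves of rank $r$ with $c_1\cdot\LL\cdot H=\ch_2\cdot\LL=0$, up to algebraic isomorphism over $U_\cL$;
\item the irreducible representations $\pi_1(U_\cL)\to U(r)$, up to conjugation.
\end{enumerate}
\end{corx}

\begin{rmk}
In Theorem \ref{main} the twist $\alpha$ may be transcendental, but the $L_i$ must be real divisor classes, because we cut $X$ by hypersurfaces whose classes approximate them. The rank one theorem of \cite{Hu} is set in the larger cone of nef $(1,1)$-classes. We do not reach that generality in higher rank.
\end{rmk}

The proof replaces the $L_i$ by an ample class, one at a time. Write $\LL=L\cdot\MM$. We first modify $E$ along the null divisors so that $\ch_2\cdot\MM\cdot[D]\leq0$ for every prime divisor $D$. This extends to all ranks the local inequalities of \cite{SvH} and \cite[Theorem B]{HX1}. The modification is a parabolic structure maximizing $\ch_2\cdot\MM\cdot H$; related extremal problems appear in \cite{Langton,Lan00,CS}. If $L$ were big, we could now write it as an ample class plus an effective one and conclude. In general $L$ is big only on threefolds approximating $\MM$. We show that a divisor on such a threefold splits into a part coming from $X$ and a part that moves, and we estimate $\ch_2$ on the moving part. The identity \eqref{eq:rankone} is not used.

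Section \ref{sec:pre} collects the tools. Section \ref{sec:proof} proves Theorem \ref{main}, and Section \ref{sec:app} proves the corollaries.

\section{Preliminaries}\label{sec:pre}

A \emph{nef product} of codimension $j$ is a product of $j$ nef classes; for $j=0$ it is $1$. We write intersection products by juxtaposition, and often omit pull-back signs and the brackets around cycles.

\subsection{Positivity and null divisors}
For $\gamma\in H^{2d}(X,\mathbb R)$ there is a constant $C_\gamma$ such that
\begin{equation}\label{eq:degree}
|\gamma\zeta|\leq C_\gamma H^d\zeta
\end{equation}
for every pseudo-effective $d$-cycle class $\zeta$, as one sees by integrating forms over subvarieties. In particular such a class vanishes if its degree does. We use the Hodge index theorem in the following form.

\begin{lem}\label{HIT}
Let $Q$ be a nef product of codimension $\dim X-2$ and $B$ a nef class with $QB^2>0$. Then $Qx^2\leq(QBx)^2/QB^2$ for $x\in H^{1,1}(X)$. If $QBx=0$ and $Qx^2\geq0$, then $Qx=0$.
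\end{lem}

Write $\cL=(L,\cM)$, where $L$ is any member of $\cL$. Put $\cM=(M_1,\dots,M_{n-3})$ and $\MM=M_1\cdots M_{n-3}$. The next facts are essentially in \cite{HX1}.

\begin{lem}\label{null}
Let $\cL=(L,\cM)$ be supercritical.
\begin{enumerate}
\item $(H,\cM)$ is supercritical, and $\LL BB'>0$ for $B,B'\in\cL\cup\{H\}$.
\item If $\nu:Z\to X$ maps a smooth projective variety into a null divisor, then $\nu^*\LL=0$.
\item The form $x\mapsto\MM Hx^2$ is negative definite on the real divisors whose components $D$ are null and satisfy $\MM D\neq0$.
\item There are finitely many null divisors.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first claim is clear. The second follows from the Hall--Rado criterion \cite{HX0}: a product of nef classes $B_1,\dots,B_j$ is nonzero if and only if $\nd(B_I)\geq|I|$ for all $I$.

(2) A subvariety $T$ of dimension $n-2$ in a null divisor $D$ is a component of a proper intersection of $D$ with a member of some $|lH|$. Hence $\LL T=0$. So $\nu^*\LL$ has degree zero, and \eqref{eq:degree} applies.

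(3) Put $Q=\MM H$. We have $QL^2>0$ and $QLD=0$ for null $D$, so the form is negative semidefinite. Let $Qx^2=0$, and write $x=x_+-x_-$ with $x_\pm$ effective and without common components. Then $0\leq Qx_+^2+Qx_-^2$, so both terms vanish. Lemma \ref{HIT} gives $Qx_\pm=0$. Since $QHD>0$ for each component $D$, we get $x_\pm=0$.

(4) The divisors in (3) have linearly independent classes. The other null divisors are the null divisors of $(H,\cM)$. Repeat until all classes equal $H$.
\end{proof}

\subsection{Slopes}
In this subsection $X$ is a smooth projective variety of any positive dimension, and $\cE=E\langle\alpha\rangle$ is a twisted torsion free sheaf of rank $r$. Let $\Gamma$ be a nef product of codimension $\dim X-1$. Harder--Narasimhan filtrations exist with respect to $\Gamma$ \cite{GKP}. Let $\mu_1\geq\dots\geq\mu_r$ be the Harder--Narasimhan slopes of $\cE$, repeated according to rank, and put
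\[
\sigma_\Gamma(\cE)=(\mu_1^2+\dots+\mu_r^2)^{1/2}.
\]
On a curve we write $\sigma(\cE)$. Thus $\sigma_\Gamma(\cE)=0$ means that $\cE$ is semistable of slope zero. Summation by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:sup}
\sigma_\Gamma(\cE)=\sup\sum_j\lambda_j\ch_1(\gr_j\cE)\,\Gamma .
\end{equation}
The supremum is over increasing filtrations by saturated subsheaves and reals $\lambda_1\geq\lambda_2\geq\cdots$ with $\sum\lambda_j^2\rk\gr_j\leq1$. It is attained at the Harder--Narasimhan filtration. We record four properties.
\begin{enumerate}
\item[(S1)] $\sigma_\Gamma$ is sublinear in $\Gamma$. If $\Gamma_\epsilon$ is obtained by adding to the factors of $\Gamma$ nef classes that tend to $0$, then $\sigma_{\Gamma_\epsilon}\to\sigma_\Gamma$.
\item[(S2)] If $E(-D)\subset E'\subset E(D)$ in codimension one, with $D$ effective, then $|\sigma_\Gamma(\cE')-\sigma_\Gamma(\cE)|\leq\sqrt r\,D\Gamma$.
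\item[(S3)] Pulling back $\cE$ (modulo torsion) and $\Gamma$ by a generically finite surjective morphism multiplies $\sigma$ by the degree.
\item[(S4)] Let $X$ be a surface and $\Gamma\equiv\sum c_iC_i$ with $c_i>0$. If $E$ is locally free along the curves $C_i$, with normalizations $\tilde C_i$, then $\sigma_\Gamma(\cE)\leq\sum c_i\sigma(\cE|_{\tilde C_i})$.
\end{enumerate}
Indeed, sublinearity, lower semicontinuity and (S2) follow from \eqref{eq:sup}. Embedding $E$ in a sum of line bundles gives $\sigma_\Gamma\leq CH\Gamma$ for all $\Gamma$, which completes (S1). Property (S3) is Galois descent of the Harder--Narasimhan filtration. For (S4), a saturated subsheaf $F$ induces a subbundle of $E|_{\tilde C_i}$ of the same rank and of degree at least $c_1(F)C_i$; now sum by parts in \eqref{eq:sup}.

Let $Q$ be a nef product of codimension $\dim X-2$, and $B$ a nef class with $QB^2>0$. We measure the failure of $\cE$ to be extremal by
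\[
\delta_{Q,B}(\cE)=\frac{\sigma_{QB}(\cE)}{QB^2}+\left(\frac{\max\{0,-2\ch_2(\cE)Q\}}{QB^2}\right)^{1/2}.
\]
For a vector bundle, this number is unchanged by generically finite pull-back. The next lemma is in the spirit of the inequalities and changes of polarization in \cite{Lan04}.

\begin{lem}\label{bog}
With this notation:
\begin{enumerate}
\item $2\ch_2(\cE)Q\leq\sigma_{QB}(\cE)^2/QB^2$. If $\cE$ is $QB$-semistable, then $2r\ch_2(\cE)Q\leq\ch_1(\cE)^2Q$.
\item $\sigma_{QB'}(\cE)\leq2\delta_{Q,B}(\cE)\,QBB'$ for every nef class $B'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For rational ample classes the second statement is Bogomolov's inequality \cite[Theorem 3.2]{Lan04}. Applying it and Lemma \ref{HIT} to the Harder--Narasimhan factors gives the first. The first passes to nef classes by (S1). It implies the second after twisting by $-\ch_1(\cE)/r$.

(2) By (S1) and homogeneity, assume that all classes are ample, that $QB^2=QB'^2=1$, and that $B\neq B'$. Write $QBB'=\cosh\tau_1$. Join $B$ to $B'$ by the path of ample classes
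\[
B_\tau=(\cosh\tau)B+(\sinh\tau)T,\qquad0\leq\tau\leq\tau_1,
\]
where $QBT=0$ and $QT^2=-1$. The function $s(\tau)=\sigma_{QB_\tau}(\cE)$ is Lipschitz, since $B\mapsto\sigma_{QB}(\cE)$ is convex on the ample cone.

Suppose $s$ is differentiable at $\tau$. Let the Harder--Narasimhan factors at $\tau$ have ranks $r_j$ and first Chern characters $r_j\xi_j$. This filtration gives in \eqref{eq:sup} a smooth lower bound for $s$ that is exact at $\tau$. By Cauchy--Schwarz, Lemma \ref{HIT} and (1),
\[
s'(\tau)^2\leq\sum r_j(Q\xi_j\dot B_\tau)^2\leq\sum r_j\big((Q\xi_jB_\tau)^2-Q\xi_j^2\big)\leq s(\tau)^2-2\ch_2(\cE)Q.
\]
Put $\kappa=\max\{0,-2\ch_2(\cE)Q\}^{1/2}$. Then $s'\leq s+\kappa$ almost everywhere, so $s(\tau_1)\leq e^{\tau_1}(s(0)+\kappa)\leq2\delta_{Q,B}(\cE)\cosh\tau_1$.
\end{proof}

\subsection{Restriction to singular subvarieties}
Let $\cF=F\langle\alpha\rangle$ be a twisted reflexive sheaf on a smooth projective variety $W$. For $j=1,2$, the locus $\Sigma_j$ where $F$ has homological dimension at least $j$ has codimension at least $j+2$. For a subvariety $Z$ with a resolution $\nu:\tilde Z\to Z$, put $\cF_Z=\nu^*\cF/\text{torsion}$.

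\begin{lem}\label{sing}
Suppose $\dim Z\geq2$ and $Z\cap\Sigma_j$ has codimension at least $j+1$ in $Z$ for $j=1,2$, as is the case when $Z$ is a divisor. Then
\[
\ch_2(\cF)\,QZ\leq\ch_2(\cF_Z)\,\nu^*Q
\]
for every nef product $Q$ of codimension $\dim Z-2$ on $W$.
\end{lem}

\begin{proof}
By continuity and homogeneity we may take the factors of $Q$ very ample. Cutting by general members reduces us to $\dim Z=2$. Then $Z\cap\Sigma_1$ is finite, and near it there is a resolution $0\to\cO^p\to\cO^{p+r}\to F\to0$. The first map stays injective after pull-back, so $\ch(\nu^*F)=\nu^*\ch(F)$.

The torsion of $\nu^*F$ is $T=F'/\cO^p$, where $F'$ is the saturation of $\cO^p$ in $\cO^{p+r}$. The coordinate flag of $\cO^p$ filters $T$ with quotients $J/\cO$, where each $J\supset\cO$ is a fractional ideal equal to $\cO$ off $\nu^{-1}(\Sigma_1)$. Extend $J$ by $\cO$ to all of $\tilde Z$. Then $J^{\vee\vee}=\cO(e)$ for a divisor $e$ contracted by $\nu$. Hence $\ch_2(J)\leq e^2/2\leq0$ and $e\cdot\nu^*\alpha=0$. So $T$ makes a nonpositive contribution to $\ch_2(\nu^*\cF)$.
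\end{proof}

\subsection{Parabolic sheaves}
Let $N=D_1+\dots+D_m$ be a simple normal crossing divisor on $X$, and put $N_a=\sum a_iD_i$ for $a\in\mathbb R^m$. Let $E$ be a reflexive sheaf of rank $r$ with generic fibre $V$. A parabolic structure consists, for each $i$, of an increasing right continuous family of $\cO_{X,D_i}$-lattices
\[
\Lambda_i(t)\subset V\quad(t\in\mathbb R),\qquad\Lambda_i(t+1)=z_i^{-1}\Lambda_i(t),
\]
where $z_i$ is a uniformizer. The values of $t$ where $\Lambda_i$ jumps are its \emph{weights}; there are at most $r$ of them modulo $\mathbb Z$. Let $E_a\subset V$ be the reflexive sheaf that equals $E$ off $N$ and has stalk $\Lambda_i(a_i)$ at the generic point of $D_i$.

We call $\cE=E_\bullet\langle\alpha\rangle$ a \emph{parabolic sheaf}. A \emph{modification} along some of the $D_i$ is a change of the corresponding $\Lambda_i$. An ordinary reflexive sheaf is parabolic with $E_a=E(\lfloor N_a\rfloor)$. Following Iyer and Simpson \cite{IS}, we define in degrees at most two
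\begin{equation}\label{eq:ch}
\ch(\cE)=e^\alpha\,\frac{\int_{[0,1]^m}e^{-N_a}\ch(E_a)\,da}{\int_{[0,1]^m}e^{-N_a}\,da}.
\end{equation}
The integrand in the numerator is $\mathbb Z^m$-periodic. We have $\ch_1(\cE)=r\alpha+\int c_1(E_a)\,da$, and $\ch_2(\cE)-\int\ch_2(E_a)\,da$ is the integral of an expression affine in $c_1(E_a)$.

A subspace $V'\subset V$ gives a parabolic subsheaf $E_\bullet\cap V'$. This defines semistability, and we define $\sigma_\Gamma(\cE)$ by \eqref{eq:sup}, using flags in $V$. As before, (S1) holds, and
\begin{equation}\label{eq:sandwich}
E_{a-b}\subset E'_a\subset E_{a+b}\ \text{ for all }a\quad\Longrightarrow\quad|\sigma_\Gamma(\cE')-\sigma_\Gamma(\cE)|\leq\sqrt r\,N_b\Gamma .
\end{equation}

List representatives of the weights modulo $\mathbb Z$ in a vector $w$. For $w'$ near $w$, let $\cE(w')$ have the same lattices, with the jumps moved to $w'$.

\begin{lem}\label{weights}
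\begin{enumerate}
\item For $j=1,2$, the class $\ch_j(E_\bullet(w'))$ is a polynomial in $w'$ of degree at most $j$ with coefficients in $H^{2j}(X,\mathbb Q)$. The function $\sigma_\Gamma(\cE(w'))$ is Lipschitz.
\item Fix $i$ and a nef product $Q$ of codimension $n-2$. Let $\cE'$ be a modification of $\cE$ along $D_i$ with $E_a(-2D_i)\subset E'_a\subset E_a(2D_i)$. Moving the weights of $\cE'$ along the other components by at most a small $\eta$ changes $\ch_2(\cE')Q$ by $O(\eta)$, uniformly in $\cE'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) No $j+1$ of the $D_i$ meet in codimension $j$. So the mixed differences of $\ch_j(E_a)$ in $j+1$ distinct variables vanish, and $\ch_j(E_a)$ is a sum of step functions of at most $j$ variables each. Now use \eqref{eq:ch} and \eqref{eq:sandwich}.

(2) Moving one weight along $D_l$, $l\neq i$, changes the integrand on a slab of volume at most $\eta$. There $\ch(E'_a)$ changes by the Chern character of the direct image of a torsion free sheaf on $D_l$. Its generic fibre is the fixed quotient of two consecutive lattices, and it lies between two fixed coherent subsheaves of full rank. So its degree against $Q$ is bounded. By Grothendieck--Riemann--Roch, only this degree and the rank enter.
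\end{proof}

A parabolic sheaf has \emph{level} $k$ if its weights lie in $\frac1k\mathbb Z$. A generically finite surjective morphism $h:W\to X$, with $W$ smooth and projective, has level $k$ if each $h^*D_i$ is divisible by $k$. An example is a \emph{Kawamata cover} of order $k$ \cite[Theorem 1-1-1]{KMM}. This is a finite Galois cover $\phi:W\to X$ with $W$ smooth and $\phi^*D_i=k\tilde D_i$, each $\tilde D_i$ being smooth and reduced.

If $\cE$ and $h$ have level $k$, let $E_W\subset V\otimes\mathbb C(W)$ be the reflexive hull of the sum of the images of the sheaves $h^*E_a(-h^*N_a)$, $a\in\frac1k\mathbb Z^m$. Put $\cE_W=E_W\langle h^*\alpha\rangle$. On a Kawamata cover this is the usual correspondence between parabolic and equivariant sheaves \cite{Bis,IS}. It is compatible with intersecting with subspaces of $V$, and the Galois invariant reflexive modifications of $E_W$ along $\tilde D_i$ correspond to the level $k$ modifications of $\cE$ along $D_i$. Both assertions concern only points of codimension one.

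Two flags in a vector space have a common splitting. Hence there is an open set $X^\circ$, with complement of codimension at least three, on which $E_\bullet$ is locally a direct sum of families $\cO(\lfloor N_{a+b}\rfloor)$; compare \cite[Section 2.2]{IS}. Over $X^\circ$, the sheaf $E_W$ is locally the sum of the line bundles $\cO(h^*N_b)$, so it commutes with further pull-back.

\begin{lem}\label{cover}
Let $\cE$ and $h$ have level $k$, and let $j\leq2$. Then
\[
h_*\ch_j(\cE_W)=(\deg h)\ch_j(\cE),\qquad\sigma_\Gamma(\cE_W)=(\deg h)\,\sigma_\Gamma(\cE).
\]
For a Kawamata cover $\phi$ we have $\ch_j(\cE_W)=\phi^*\ch_j(\cE)$.
\end{lem}

\begin{proof}
Some morphism of level $k$ dominates both $h$ and a Kawamata cover. Comparing over $X^\circ$ and using (S2) and (S3), we reduce to a Kawamata cover. The formula for $\sigma$ then holds because the Harder--Narasimhan filtration is Galois invariant.

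The formula for $\ch$ is \cite[Theorem 1.1]{IS} when $X^\circ=X$. We check it in the Chow ring of $\phi^{-1}(X^\circ)$, which suffices in degrees at most two. Let $F=E_W$ and $I=\{0,\frac1k,\dots,\frac{k-1}k\}$, and fix $i$. For $t\in I$, let $F_t\subset F$ arise from replacing $\Lambda_i(s)$ by $\Lambda_i(t+\lfloor s-t\rfloor)$. In each local summand this lowers $b_i$ by the fractional part $\{b_i+t\}$.

The inertia group splits $F|_{\tilde D_i}$ into bundles $G_\beta$, where $\beta\in I$ is the class of $b_i$ modulo $\mathbb Z$. The $\tilde D_i$-adic graded sheaf of $F/F_t$ is the sum of the $G_\beta(-l\tilde D_i)$ with $0\leq l<k\{\beta+t\}$. As $t$ runs over $I$, so does $\{\beta+t\}$. Hence
\[
\sum_{t\in I}[F_t]=\sum_{t\in I}[F(-t\phi^*D_i)]
\]
in $K$-theory. Applying this for each $i$ in turn gives
\[
\sum_{a\in I^m}\phi^*\big(e^{-N_a}\ch(E_a)\big)=\ch(F)\sum_{a\in I^m}\phi^*e^{-N_a}.
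\]
Since $E_a$ is constant on the cubes $a+[0,\frac1k)^m$, this is the required formula.
\end{proof}

By Lemmas \ref{cover} and \ref{weights}(1), \emph{Lemma \ref{bog} holds for all parabolic sheaves}.

Let $\cE$ have level $k$, let $D$ be any prime divisor of $X$, and let $Q$ be a nef product of codimension $n-2$. Choose $h:W\to X$ of level $k$ and a prime divisor $Z\subset W$ with $h(Z)=D$. Put
\[
\sigma_Q(\cE;D)=\sigma_Q\big((\cE_W)_Z\big)/\deg(Z/D).
\]
Any two choices of $(W,Z)$ are dominated by a third, and $D\setminus X^\circ$ has codimension at least two in $D$. So by (S2) and (S3) this number does not depend on the choice. Lemmas \ref{cover}, \ref{sing} and \ref{bog}(1), applied on a Kawamata cover, give
\begin{equation}\label{eq:divisor}
2\ch_2(\cE)\,\MM D\leq\frac{\sigma_{\MM B}(\cE;D)^2}{\MM B^2D}
\end{equation}
for every nef product $\MM$ of codimension $n-3$ and every nef $B$ with $\MM B^2D>0$.

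\subsection{Equality for an ample class}

\begin{lem}\label{ample}
Let $F$ be a reflexive sheaf on a smooth projective $n$-fold $W$, semistable for an ample divisor $H$, with $\Delta(F)H^{n-2}=0$. Then $F$ is a numerically projectively flat bundle.

Let a finite group act on $(W,F)$ and preserve the class of $H$. Then $F$ has an invariant filtration by subbundles, all with the same $c_1/\rk$, whose graded bundle carries an invariant projectively flat Hermitian metric. The metric is flat if $c_1(F)=0$.
\end{lem}

\begin{proof}
The first statement is \cite[Theorem IV.4.1]{Nak}. Let $F'\subset F$ be saturated, of rank $r'$ and of the same slope. Lemma \ref{bog}(1) for $F'$ and $F/F'$, together with the Hodge index theorem, gives $c_1(F')/r'=c_1(F)/r$ and $\Delta(F')H^{n-2}=0$. So $F'$ is locally free. It is a subbundle, because the section of $\bigwedge^{r'}F\otimes\det F'^{\vee}$ that it defines has no zeros: this holds for any nonzero section of the dual of a nef bundle \cite[Proposition 1.16]{DPS}.

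Hence the socle filtration, which is invariant, has a polystable graded bundle with $\Delta H^{n-2}=0$. Take a Hermite--Einstein metric on it for an invariant K\"ahler form \cite{UY}. Its connection is unique, so the average of its translates is again Hermite--Einstein. By the equality case of the Kobayashi--L\"ubke inequality it is projectively flat, and it is flat if $c_1=0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In the first three subsections we fix a simple normal crossing divisor $N=\sum D_i$ and take $H$ very ample.

\begin{defn}
A parabolic sheaf $\cE$ is \emph{extremal} for a supercritical collection $\cL$ if $\ch_2(\cE)\LL=0$ and $\sigma_{\LL B}(\cE)=0$ for some nef class $B$ with $\LL B^2>0$.
\end{defn}

By Lemma \ref{bog}(2), we then have $\sigma_{\LL B}(\cE)=0$ for every nef $B$. A modification along null components of $N$ preserves extremality, by \eqref{eq:sandwich}, \eqref{eq:ch} and Lemma \ref{null}(2).

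\subsection{Threefold sections}
The following proposition takes the place of bigness.

\begin{prop}\label{threefold}
Let $A,A_1,\dots,A_{n-3}$ be rational ample classes and $\bA=A_1\cdots A_{n-3}$. Let $c>0$ be rational with $3cA^2H\bA<A^3\bA$. Let $\cE$ be a parabolic sheaf with rational weights, and put $\delta=\delta_{A\bA,A}(\cE)$. Then there is an effective $\mathbb Q$-divisor $R$ on $X$ such that $P=A-cH-R$ satisfies:
\begin{enumerate}
\item[(a)] $P\bA$ is pseudo-effective;
\item[(b)] $P^2H\bA\geq0$;
\item[(c)] $\ch_2(\cE)P\bA\leq2\delta^2A^3\bA$.
\end{enumerate}
\end{prop}

\begin{proof}
We use Siu's criterion \cite[Theorem 2.2.15]{Laz}: on a threefold, a difference $A-B$ of nef classes is big if $A^3>3A^2B$. For $n=3$ we can thus take $P=0$. Let $n\geq4$.

Choose very ample divisors $G\equiv d_0A$ and $G_i\equiv d_iA_i$ with $0\ll d_0\ll d_1\ll\dots\ll d_{n-3}$. Let
\[
\cY=\Big\{(x,f)\in X\times\bigoplus_iH^0(X,G_i):f(x)=0\Big\}.
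\]
The projection $q:\cY\to X$ is a vector bundle. The other projection has general fibre a smooth threefold $Y_f$. By Siu's criterion, some multiple $l(A-cH)$ is effective on the generic fibre. Take the closure in $\cY$ of such a divisor and write it as
\[
q^*(lR)+\cP,
\]
where $R$ is effective and every component of $\cP$ dominates $X$. For general $f$, the fibre $\cP_f$ is an effective divisor on $Y_f$ of class $lP$. This proves (a).

For $g\in H^0(G)$ and $u\in\bigoplus_iH^0(G_i-G)$, the threefolds $Y_{f+tgu}$, $t\in\mathbb C$, all contain the surface $S=\{f=g=0\}$.

\begin{claim}
For general $(f,g,u)$, the set $\cP_f\cap\cP_{f+gu}\cap S$ is finite. The same holds with $H$ in place of $G$.
\end{claim}

Let $\mathcal I=\{(x,f,g,u):f(x)=0,\ g(x)=0\}$. The maps $p_0,p_1:\mathcal I\to\cY$ with values $(x,f)$ and $(x,f+gu)$ are surjections of vector bundles on $X$. So they pull prime divisors back to prime divisors. By a dimension count, it suffices to show that $p_0^*\cP$ and $p_1^*\cP$ have no common component.

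Suppose $p_0^{-1}\cP'=p_1^{-1}\cP''$ for components $\cP',\cP''$ of $\cP$. Setting $u=0$ gives $\cP'=\cP''$. So the fibre of $\cP'$ over $x\in X$ is invariant under translation by all $gu$ with $g(x)=0$. Since $G$ is very ample and $d_i\gg d_0$, Serre vanishing shows that the maps
\[
H^0(G\otimes\mathfrak m_x)\otimes H^0(G_i-G)\to H^0(G_i\otimes\mathfrak m_x)
\]
are surjective at a chosen point $x$, hence at a general one. So these translations generate $q^{-1}(x)$. As $\cP'$ dominates $X$, we get $\cP'=\cY$, which is absurd. The argument for $H$ is the same. This proves the claim.

The claim for $H$ gives two effective divisors of class $lP$ without common components on a hyperplane section of $Y_f$. This proves (b).

For (c), let $\phi:W\to X$ be a Kawamata cover whose order is a level of $\cE$, and put $\cF=\cE_W$. We use Langer's restriction theorem \cite[Theorem 5.2]{Lan04}. For ample divisors $B_i$, it says that a torsion free sheaf stable for $(B_1,B_2,\dots)$ stays stable for $(B_2,\dots)$ on any normal member of $|dB_1|$ on which it is torsion free, once $d$ exceeds a bound depending only on numerical invariants. Refine the Harder--Narasimhan filtration of $\cF$ for $A^2\bA$ so that its factors are stable, and restrict them successively to general hypersurfaces. We obtain $(f,g,u)$ such that:
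\begin{itemize}
\item the conclusion of the claim holds;
\item $S_W=\phi^{-1}S$ is a smooth surface disjoint from $\Sigma_1$, and $\delta_{1,A}(\cF|_{S_W})=\delta$;
\item for general $t$ and $f_t=f+tgu$, the threefolds $Y_{f_t}$ and $\phi^{-1}Y_{f_t}$ are smooth, the latter meets $\Sigma_1$ in a finite set and misses $\Sigma_2$, and $\cP_{f_t}$ is a divisor of class $lP$.
\end{itemize}

Pull $\cP$ back to $S_W\times\mathbb C$ by $(y,t)\mapsto(\phi(y),f_t)$. By the claim, the result is a divisor with no component of the form $C\times\mathbb C$. So each component that dominates $\mathbb C$ is generically finite over $S_W$. Let $S'$ be a smooth projective model of such a component, mapping to $S_W$ and to $\mathbb P^1$. Let $\Phi$ be a connected component of a general fibre of $S'\to\mathbb P^1$; it is a nef curve. The relative Harder--Narasimhan filtration and Lemma \ref{bog}(2) on $S'$ give
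\[
\sigma(\cF|_\Phi)\leq\sigma_\Phi(\cF|_{S'})\leq2\delta\,A\Phi .
\]
Now fix a general $t$. Every component of $\phi^{-1}(\cP_{f_t}\cap S)$ is the image of such a curve $\Phi$. By (S3),
\begin{equation}\label{eq:curves}
\sigma(\cF|_C)\leq2\delta\,AC
\end{equation}
for every smooth projective curve $C$ mapping to $\phi^{-1}(\cP_{f_t}\cap S)$. For a constant map both sides vanish.

Let $Z$ be a component of $\phi^*\cP_{f_t}$. On its resolution, $\cF_Z$ is locally free along the divisor of $g$, and \eqref{eq:curves} applies to the normalized components of this divisor. So (S4) gives $\sigma_A(\cF_Z)\leq2\delta A^2Z$. By Lemmas \ref{sing} and \ref{bog}(1),
\[
\ch_2(\cF)Z\leq\ch_2(\cF_Z)\leq2\delta^2A^2Z.
\]
Sum over the components with their multiplicities and use Lemma \ref{cover}. We get $\ch_2(\cE)P\bA\leq2\delta^2A^2P\bA\leq2\delta^2A^3\bA$.
\end{proof}

\subsection{Replacing one class by an ample class}

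\begin{prop}\label{exchange}
Let $\cE$ be extremal for a supercritical collection $(L,\cM)$. Suppose that $\ch_2(\cE)\MM D\leq0$ for every prime divisor $D$. Then $\cE$ is extremal for $(H,\cM)$.
\end{prop}

\begin{proof}
Put $\gamma=\ch_2(\cE)$. We have $\sigma_{H\MM L}(\cE)=0$ and $H\MM L^2>0$, so $\gamma H\MM\leq0$ by Lemma \ref{bog}(1). It remains to prove the opposite inequality.

For small $\epsilon>0$, choose rational ample classes $A=L+\epsilon H_0$ and $A_j=M_j+\epsilon H_j$, with $H_j-\frac12H$ and $2H-H_j$ ample for all $j\geq0$. Since $L^3\MM>0$, there is a rational $c>0$ with $3cA^2H\bA<A^3\bA$ for all small $\epsilon$. By (S1), $\delta_{A\bA,A}(\cE)\to0$ as $\epsilon\to0$. Move the weights to rational values, so as to obtain $\cE_\epsilon$ with $\ch_2(\cE_\epsilon)\to\gamma$ and $\delta_{A\bA,A}(\cE_\epsilon)\to0$.

Apply Proposition \ref{threefold} to $\cE_\epsilon$, and write $A-cH=P+R$. By (a), the pseudo-effective classes $P\bA$ and $R\bA$ have bounded degree, so they are bounded. Thus (c) gives
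\begin{equation}\label{eq:moving}
\gamma P\bA\leq o(1).
\end{equation}
The divisor $R$ itself need not be bounded, so the following estimate requires proof.

\begin{claim}
$R(\bA-\MM)H^2=O(\sqrt\epsilon)$.
\end{claim}

Below, $C$ denotes constants independent of $\epsilon$. Put $Q_j=HM_1\cdots M_jA_{j+1}\cdots A_{n-3}$. Then $Q_{j-1}=Q_j+\epsilon Q_j'$, where $Q'_j$ is $Q_j$ with the factor $M_j$ replaced by $H_j$. We have
\[
0\leq Q_jHR\leq C,\qquad0\leq Q'_jM_jR=Q_jH_jR\leq C.
\]
By Lemma \ref{null}(1), $Q_jH^2$ and $Q'_jM_j^2$ are bounded below by positive constants. Lemma \ref{HIT} therefore gives $Q_jR^2\leq C$ and $Q'_jR^2\leq C$.

Expanding (b) gives $Q_0R^2\geq-C$. Since $Q_0=Q_{n-3}+\epsilon\sum_jQ'_j$, it follows that $Q'_jR^2\geq-C/\epsilon$ for each $j$. By Lemma \ref{HIT}, the quadratic form
\[
x\longmapsto(Q'_jM_jx)^2/Q'_jM_j^2-Q'_jx^2
\]
is positive semidefinite. It is at most $C/\epsilon$ at $R$ and at most $C$ at $H$. The Cauchy--Schwarz inequality gives $Q'_jRH\leq C/\sqrt\epsilon$. As $R(\bA-\MM)H^2=\epsilon\sum_jQ'_jRH$, the claim follows.

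The class $R(\bA-\MM)$ is pseudo-effective, so $\gamma R(\bA-\MM)\to0$ by \eqref{eq:degree}. By hypothesis $\gamma R\MM\leq0$. With \eqref{eq:moving}, we get $\gamma(A-cH)\bA\leq o(1)$. In the limit, $c\,\gamma H\MM\geq\gamma L\MM=0$.
\end{proof}

\subsection{The local Bogomolov inequality}
We now show that a modification achieves the hypothesis of Proposition \ref{exchange}.

\begin{prop}\label{local}
Let $\cL=(L,\cM)$ be supercritical, with all null divisors contained in $N$. Then any parabolic sheaf extremal for $\cL$ has a modification $\cE$ along the null divisors such that
\[
\ch_2(\cE)\,\MM D\leq0\quad\text{for every prime divisor }D\subset X.
\]
\end{prop}

The tool is an elementary transformation, as in \cite{Langton} and in the proof of \cite[Theorem 5.2]{Lan04}, but with a step of size $1/k$. Given a prime divisor $D$, fix a log resolution $\pi:X'\to X$ of $N\cup D$, with $\pi$ the identity if $D\subset N$. Let $D'$ be the strict transform of $D$. Let $\psi:W\to X'$ be a Kawamata cover of order $k$ for $\pi^{-1}(N\cup D)$. Then $h=\pi\circ\psi$ has level $k$, and $Z=\frac1k\psi^*D'$ is smooth.

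\begin{lem}\label{elementary}
Let $\cE$ have level $k$, and let $Q$ be a nef product of codimension $n-2$ on $X$. There is a reflexive sheaf $F'$, invariant under the Galois group of $\psi$, such that $E_W(-Z)\subset F'\subset E_W(Z)$ and
\[
\frac{\ch_2(F'\langle\alpha\rangle)Q}{\deg h}\geq\ch_2(\cE)Q+\frac{\sigma_Q(\cE;D)}{k\sqrt r}-\frac{r|D'^2Q|}{2k^2}.
\]
\end{lem}

\begin{proof}
The sheaf $E_W|_Z$ is torsion free. The components of $Z$ are conjugate, and their degrees over $D$ add up to $(\deg h)/k$. Let $\mu_+$ and $\mu_-$ be the largest and smallest Harder--Narasimhan slopes of $\cE_W$ on a component, divided by its degree over $D$. Then $\mu=\max\{\mu_+,-\mu_-\}$ is at least $\sigma_Q(\cE;D)/\sqrt r$.

If $\mu=-\mu_-$, let $F'$ be the kernel of the map from $E_W$ to the last Harder--Narasimhan factor of $E_W|_Z$. Otherwise let $F'\subset E_W(Z)$ be the preimage of the first factor twisted by $\cO(Z)$. In both cases $F'$ is reflexive and invariant. If $\rho$ is the rank of the factor, Grothendieck--Riemann--Roch gives
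\[
\ch_2(F'\langle\alpha\rangle)Q=\ch_2(\cE_W)Q+\rho\mu\frac{\deg h}k+\frac\rho2Z^2Q .
\]
Now use Lemma \ref{cover} and $Z^2Q=(\deg h)D'^2Q/k^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
Put $Q=\MM H$ and $J=\{i:\LL D_i=0,\ \MM D_i\neq0\}$. Let $\mathfrak M$ be the set of modifications of the given sheaf along the $D_i$ with $i\in J$. For any parabolic sheaf put $\Psi(\cE)=\ch_2(\cE)Q$.

\begin{claim}
$\Psi$ attains its supremum on $\mathfrak M$.
\end{claim}

Every $\cE\in\mathfrak M$ is extremal, so $\sigma_{QL}(\cE)=0$. By Lemma \ref{bog}(1), $2r\Psi(\cE)\leq\ch_1(\cE)^2Q$. Now $\ch_1(\cE)$ is a fixed class plus a divisor $\sum_{i\in J}e_iD_i$. By Lemma \ref{null}(3), $\Psi$ is bounded above, and the $e_i$ are bounded wherever $\Psi$ is bounded below.

First consider a sequence $\cE^l$ in $\mathfrak M$ that is monotone for inclusion and has $\Psi$ bounded below. The relative length of $\Lambda_i^l(t)$ and $\Lambda_i^1(t)$ varies by at most $r$ as $t$ varies, and its average is $|e_i^l-e_i^1|$. So these lengths are bounded, and $\Lambda_i^l(t)$ is eventually constant for each $t$. After a change at finitely many $t$ modulo $\mathbb Z$, the limit is right continuous and defines $\cE^\infty\in\mathfrak M$. The sheaves $E^l_a$, $a\in[0,1]^m$, lie between two fixed sheaves. So their first Chern classes are bounded, and $\ch_2(E^l_a)Q$ is bounded above by (S2) and Lemma \ref{bog}(1). Fatou's lemma in \eqref{eq:ch} gives
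\begin{equation}\label{eq:usc}
\Psi(\cE^\infty)\geq\limsup_l\Psi(\cE^l).
\end{equation}

Next, define $\cE\vee\cE'$ and $\cE\wedge\cE'$ by sums and intersections of lattices. There is an exact sequence
\[
0\to E_a\cap E'_a\to E_a\oplus E'_a\to E_a+E'_a\to0 .
\]
Taking the reflexive hull of the last term preserves $c_1$ and adds an effective cycle to $\ch_2$. Hence
\[
\Psi(\cE\vee\cE')+\Psi(\cE\wedge\cE')\geq\Psi(\cE)+\Psi(\cE').
\]
The deficit $\theta=\sup_{\mathfrak M}\Psi-\Psi\geq0$ thus satisfies $\theta(\cE\vee\cE')\leq\theta(\cE)+\theta(\cE')$. Choose $\cE_j\in\mathfrak M$ with $\theta(\cE_j)\leq2^{-j}$. By \eqref{eq:usc}, the limit of $\cE_j\vee\dots\vee\cE_l$ as $l\to\infty$ has deficit at most $2^{1-j}$. These limits decrease with $j$, and by \eqref{eq:usc} again their limit has deficit zero. This proves the claim.

Let $\cE$ be a maximizer, with weight vector $w$. By Dirichlet's approximation theorem, there are arbitrarily large $k$ and vectors $w_k$ with entries in $\frac1k\mathbb Z$ such that $|w_k-w|=o(1/k)$. Along this sequence put $\cE^{(k)}=\cE(w_k)$. By Lemma \ref{weights}(1),
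\begin{equation}\label{eq:approx}
\ch_2(\cE^{(k)})=\ch_2(\cE)+o(1/k),\qquad\sigma_{\LL H}(\cE^{(k)})=o(1/k).
\end{equation}
Let $D$ be a prime divisor. We may assume $\MM D\neq0$.

\smallskip
\emph{Case 1: $D$ is null}, so that $D=D_i$ with $i\in J$. Apply Lemma \ref{elementary} to $\cE^{(k)}$ and $Q$. The sheaf $F'$ comes from a modification $\cE'$ of $\cE^{(k)}$ along $D_i$. Moving the weights of $\cE'$ along the other components back to their original values gives an element of $\mathfrak M$. By Lemma \ref{weights}(2) and maximality, $\Psi(\cE')\leq\Psi(\cE)+o(1/k)$. Lemma \ref{elementary} and \eqref{eq:approx} now force $\sigma_{\MM H}(\cE^{(k)};D)\to0$. Taking $B=H$ in \eqref{eq:divisor} and letting $k\to\infty$ gives $\ch_2(\cE)\MM D\leq0$.

\smallskip
\emph{Case 2: $D$ is not null.} Apply Lemma \ref{elementary} to $\cE^{(k)}$ and $\LL$. By (S2), Lemma \ref{cover} and \eqref{eq:approx}, we have $\sigma_{\LL H}(F'\langle\alpha\rangle)/\deg h=O(1/k)$. So Lemma \ref{bog}(1) gives $\ch_2(F'\langle\alpha\rangle)\LL/\deg h\leq O(1/k^2)$. Since $\ch_2(\cE^{(k)})\LL=o(1/k)$, we obtain
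\[
\sigma_\LL(\cE^{(k)};D)\to0 .
\]

Moreover, $\sigma_{\MM H}(\cE^{(k)};D)$ is bounded by a constant $C$ independent of $k$. To see this, compute on a Kawamata cover $\phi:W\to X$. Only finitely many sheaves $E^{(k)}_a$ with $a\in[0,1)^m$ occur, so all $E_a^{(k)}(lH)$ are globally generated for one $l$. In codimension one, $E^{(k)}_W$ is then a quotient of a sum of line bundles $\cO(-\phi^*(lH+N_a))$. This bounds the normalized slopes along $D$ from below. Their sum is $\ch_1(\cE^{(k)})\MM HD$, which is bounded.

Take $B=L+tH$ in \eqref{eq:divisor}, with $t>0$. We have $\MM B^2D\geq2t\,\LL HD>0$, and $\sigma_{\MM B}\leq\sigma_\LL+t\sigma_{\MM H}$. Letting $k\to\infty$ gives
\[
2\ch_2(\cE)\MM D\leq\frac{C^2t^2}{2t\,\LL HD}.
\]
Letting $t\to0$ completes the proof.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{main}]
Write $U=U_\cL$. A cohomology class that vanishes on $U$ is a sum of Gysin images from resolutions of the null divisors \cite[Corollaire 8.2.8]{Del74}. By Lemma \ref{null}(2),
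\begin{equation}\label{eq:open}
\gamma|_U=0\quad\Longrightarrow\quad\gamma\LL=0 .
\end{equation}
Each of (ii) and (iii) implies that $c_1(E)+r\alpha$ and $\Delta(E)$ vanish on $U$. So each implies (i).

Assume (i). Let $\pi:X'\to X$ be a log resolution of $X\setminus U$ that is an isomorphism over $U$, and let $N=X'\setminus U$. The collection $\pi^*\cL$ is supercritical. By Lemma \ref{null}(2) and the projection formula, its null divisors are exactly the components of $N$. The sheaf $(\pi^*E)^{\vee\vee}\langle\pi^*\alpha\rangle$ is extremal for it, by \eqref{eq:open} on $X'$ and (S3) with $B=\pi^*H$.

Let $H'$ be very ample on $X'$. Apply Propositions \ref{local} and \ref{exchange} to replace the $n-2$ classes by $H'$ in turn. The set of null divisors can only shrink in this process. We obtain a parabolic sheaf $\cE=E_\bullet\langle\pi^*\alpha\rangle$ on $(X',N)$, with $E_\bullet$ equal to $E$ over $U$, such that
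\[
\sigma_{H'^{n-1}}(\cE)=0,\qquad\ch_2(\cE)H'^{n-2}=0 .
\]
Thus $\ch_1(\cE)H'^{n-1}=0$, and $\ch_1(\cE)^2H'^{n-2}\geq0$ by Lemma \ref{bog}(1). The Hodge index theorem gives $\ch_1(\cE)=0$. This class differs from $\pi^*(c_1(E)+r\alpha)$ by a real divisor supported on $N$. Pushing forward, we get
\[
c_1(E)+r\alpha\in V_{\cL,\eff}.
\]

Next we make the weights rational. Let $\Pi$ be the smallest affine subspace defined over $\mathbb Q$ that contains the weight vector $w$. Every rational affine function vanishing at $w$ vanishes on $\Pi$. By Lemma \ref{weights}(1),
\[
p(w')=\big(\ch_1^2-2r\ch_2\big)(E_\bullet(w'))\,H'^{n-2}
\]
is a rational polynomial of degree at most two. It is unchanged by twisting. So $p(w)=0$, and Lemmas \ref{weights}(1) and \ref{bog}(1), applied to $\cE(w')$, give $p(w')\geq-C|w'-w|^2$. The partial derivatives of $p$ therefore vanish at $w$, hence on $\Pi$. So $p$ vanishes on $\Pi$.

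Semistability of $E_\bullet(w')$ means that for all subspaces $V'\subset V$,
\[
\big(r\ch_1(E_\bullet(w')\cap V')-(\dim V')\ch_1(E_\bullet(w'))\big)H'^{n-1}\leq0 .
\]
The left sides are affine functions of $w'$ with integer coefficients, and only finitely many linear parts occur. Those that are negative at $w$ are therefore negative on a common neighbourhood of $w$. The others vanish on $\Pi$. Hence, for a rational $w'\in\Pi$ close to $w$, the sheaf $E_\bullet(w')$ is semistable and $p(w')=0$. If $\alpha=0$, we also have $\ch_1(E_\bullet(w'))=0$.

Take a Kawamata cover $\phi:W\to X'$ whose order is a level of $E_\bullet(w')$, and let $F$ be the corresponding sheaf on $W$. By Lemmas \ref{cover} and \ref{ample}, $F$ is a numerically projectively flat bundle. Over $U$, the map $\phi$ is finite and flat, and $F=\phi^*E$. This proves (iii).

The invariant filtration of Lemma \ref{ample} comes from a flag in $V$. By faithful flatness, $E|_U$ is locally free, the flag defines subbundles of it, and $\gr F=\phi^*\gr E$ over $U$. The stabilizer of a point $y\in\phi^{-1}U$ acts trivially on the fibre of $\gr F$ at $y$ and preserves the flat structure of $\mathbb P(\gr F)$. So it preserves the flat unitary trivializations near $y$, and these descend to $U$. Their transition functions are constants in $PU(r)$, since the metric is invariant. This proves (ii).

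Finally, the members of the filtration of $F$ have the same $c_1/\rk$, and divisors over $X\setminus U$ have degree zero against $\LL H$. So the flag defines subsheaves of $E$ with the same $\LL H$-slope as $E$. If $E$ is stable, the filtration is therefore trivial.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Hard Lefschetz classes in every rank}

\begin{proof}[Proof of Corollary \ref{corHL}]
Suppose $\cL$ is supercritical and has no null divisor. Then $V_{\cL,\eff}=0$ and $U_\cL=X$. Apply Theorem \ref{main} with $E=\cO_X$, and then with $\alpha=-c_1(E)/r$. Nefness descends under finite surjective morphisms, so the first assertion follows.

Conversely, let the $L_i$ be free and let $\LL$ be hard Lefschetz in every rank. There is no null divisor, since $\ker\LL=0$. Suppose $B=L_I$ has $\nd(B)\leq|I|+1$ for some nonempty $I$. Then $\LL B^2=0$. Also $B^2\neq0$. Otherwise $\LL B=0$, which forces $B=0$ and hence $\LL=0$.

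Take general sections $s_0,s_1,s_2$ of $B$, and let $E$ be the cokernel of
\[
(s_0,s_1,s_2^2):\cO(-2B)\to\cO(-B)^{\oplus2}\oplus\cO .
\]
It has homological dimension at most one and is locally free in codimension two, so it is reflexive. With $Z=\{s_0=s_1=0\}$, the Koszul complex gives an exact sequence
\[
0\to\cO\to E\to I_Z\to0 .
\]
So $E$ is semistable of slope zero, and $\Delta(E)=4B^2$. Then $\Delta(E)\LL=0$ but $\Delta(E)\neq0$, which is a contradiction.
\end{proof}

\subsection{Unitary representations}

\begin{proof}[Proof of Corollary \ref{corUY}]
Keep the notation $U$, $X'$, $N$, $H'$. Let $\mathbb V$ be a unitary local system on $U$. Let $\bar E$ be its Deligne extension to $X'$, with residue eigenvalues in $[0,1)$ \cite{Del70}. This makes the flat bundle on $U$ algebraic. Let $E_{\mathbb V}$ be any reflexive extension of it to $X$. By \eqref{eq:open}, $c_1(E_{\mathbb V})\LL=0$ and $\ch_2(E_{\mathbb V})\LL=0$. The $\LL H$-slopes of subsheaves depend only on their restrictions to $U$.

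\begin{claim}
$E_{\mathbb V}$ is semistable, and its saturated subsheaves of slope zero correspond to the local subsystems of $\mathbb V$.
\end{claim}

A local subsystem gives an algebraic subsheaf, which has slope zero by \eqref{eq:open}. Conversely, let $F\subset\bar E$ be saturated of rank $\rho$. Local sections of $\bar E$ have bounded norm. So the logarithm of the norm of $\det F\to\bigwedge^\rho\bar E$ is locally plurisubharmonic on $X'$, and it defines a closed positive current $T$ in the class $-c_1(F)$. Hence $c_1(F)\LL H\leq0$.

Suppose equality holds. In the Siu decomposition of $T$, only null divisors occur, and the class $\tau$ of the residual part satisfies $\tau\LL H=0$. This class is movable \cite{Bou}, so $\tau^2Q\geq0$ for every nef product $Q$ of codimension $n-2$. Lemma \ref{HIT} gives $\tau\LL=0$. Applying it again with $Q=\MM H'$ and $B=L$ gives $\tau\MM H'=0$. Replacing the remaining classes in the same way, we reach $\tau H'^{n-2}=0$, so the residual part is zero.

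Thus $T$ vanishes on $U$. The second fundamental form of $F$ then vanishes wherever $F|_U$ is a subbundle, so $F$ comes from a local subsystem. This proves the claim.

By the claim, $E_{\mathbb V}$ is stable exactly when $\mathbb V$ is irreducible. Applying the claim to the graph of an algebraic isomorphism $E_{\mathbb V}|_U\to E_{\mathbb V'}|_U$ shows that this isomorphism is flat. So $\mathbb V\mapsto E_{\mathbb V}$ is an injection from the set (2) to the set (1).

Let $E$ belong to the set (1), and run the proof of Theorem \ref{main} with $\alpha=0$. The filtration is trivial and $c_1(F)=0$, so $F$ has an invariant flat unitary connection. As in that proof, it descends to $E|_U$. The descended connection is algebraic with regular singularities, because its pull-back extends to $W$. By \cite{Del70}, $E|_U$ is algebraically isomorphic to $E_{\mathbb V}|_U$, where $\mathbb V$ is the local system of flat sections. Since $E$ is stable, $\mathbb V$ is irreducible.
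\end{proof}

\end{document}
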